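\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathsf{A}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Sharp constants for canonical embeddings]{Sharp constants for canonical embeddings of Lipschitz free $p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<p<1$ and $p\le q\le 1$, let $\A(p,q)$ be the supremum of the distortions of the canonical embeddings $\F_p(\NN)\to\F_p(\MM)$, where $\NN$ is a subset of a $q$-metric space $\MM$. We prove that $2^{1/q}<\A(p,q)\le(2e)^{1/q}$. Neither $2$ nor $2e$ can be improved, even for metric spaces: $\A(p,1)$ tends to $2$ as $p\to0$ and to $2e$ as $p\to1$. We also find the exact constant for $p$-metric spaces on an interval of exponents, namely $\A(p,p)=(2/(2-2^p))^{1/p}$ whenever $5/4\le 2^p\le 4/3$.
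\end{abstract}

\maketitle

\section{Introduction}

\noindent Many arguments about Lipschitz free Banach spaces rely on the fact that the free space over a subset is isometrically a subspace of the free space over the whole space. The usual proof goes through duality and the extension of real-valued Lipschitz functions, so it does not apply without local convexity. For the Lipschitz free $p$-spaces $\F_p(\MM)$, $0<p<1$, introduced by Albiac and Kalton \cite{AK}, an inclusion $\jmath\colon\NN\to\MM$ still induces a linear contraction $L_\jmath\colon\F_p(\NN)\to\F_p(\MM)$. The problem is to know how much this map can shrink a vector. For $p\le q\le 1$, we write $\A(p,q)$ for the supremum of $\|L_\jmath^{-1}\|$ over all inclusions of $q$-metric spaces.

Albiac, Ansorena, C\'uth and Doucha \cite[Theorem 6.1]{AACD} showed that $L_\jmath$ need not be an isometry. More precisely, they proved that $\A(p,q)\ge 2^{1/q}$, and they asked whether $L_\jmath$ is always an isomorphic embedding. C\'uth and Raunig \cite{CR} reduced the question to trees and, using extension theorems of B\'{\i}ma \cite{Bima}, answered it for metric spaces. The general case was settled by Albiac and Ansorena \cite[Theorem 3.5]{AA}, who obtained $\A(p,p)\le \mathbf{A}^{1/p}$ with an explicit constant $\mathbf{A}$ of about $2.8\cdot10^4$. The constant of that theorem enters the quantitative results of \cite{AAC}. To our knowledge, the lower bound $2^{1/q}$ has not been improved, no bound independent of $p$ was available for metric spaces, and $\A(p,q)$ was not known for any $p<1$.

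The purpose of this paper is to obtain sharp estimates. We prove in Theorem~\ref{thm:main} that
\[
2^{1/q}<\A(p,q)\le(2e)^{1/q},\qquad 0<p<1,\quad p\le q\le1,
\]
and that both $2$ and $2e$ are optimal, since
\[
\lim_{p\to0^+}\A(p,q)=2^{1/q},\qquad \lim_{p\to1^-}\A(p,1)=2e.
\]
Thus the bound of \cite{AACD} is never the true value, although it is asymptotically correct for small $p$ and fixed $q$. For metric spaces the worst distortion is approached as $p\to1$, even though $L_\jmath$ is an isometry at $p=1$. In Theorem~\ref{thm:exact} we go further and show that
\[
\A(p,p)=\left(\frac{2}{2-2^p}\right)^{1/p}\qquad\text{if}\quad \log_2\frac54\le p\le\log_2\frac43 .
\]
For instance, $\A(1/3,1/3)$ is approximately $19.7$, whereas the previous lower bound was $8$. We do not determine $\A(p,q)$ for the remaining pairs $(p,q)$. We do show that this formula fails when $p$ is close to $0$ or to $1$.

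Sect.~\ref{sec:prelim} recalls the tree formula of C\'uth and Raunig, on which all our estimates rest. In Sect.~\ref{sec:upper} we construct random retractions of a weighted tree onto a set of its vertices and deduce the general upper bound. In Sect.~\ref{sec:lower} we estimate free $p$-norms over ultrametric spaces from below and prove Theorem~\ref{thm:main}. The exact values are obtained in Sect.~\ref{sec:exact}, by a second upper estimate that takes into account the coefficients of the vector as well as the geometry of the tree.

We follow the notation of \cite{AACD}. Scalars are real, and $\log$ is the natural logarithm.

\section{Preliminaries}\label{sec:prelim}

\noindent This section fixes the notation and states the two known formulas for the free $p$-norm that we use. Throughout, $0<p<1$ and $p\le q\le1$.

\subsection{The canonical map}
We call $(\MM,\rho)$ a \textit{$q$-metric space} if $\rho^q$ is a metric. It is then also a $p$-metric space. Fix a base point $0\in\MM$. Let $\PP(\MM)$ be the vector space with basis $(\delta(x))_{x\in\MM\setminus\{0\}}$, and put $\delta(0)=0$. By \cite[Proposition 4.1 and Theorem 4.10]{AACD}, $\F_p(\MM)$ is the completion of $\PP(\MM)$ under the $p$-norm $\|\cdot\|_\MM$ given by
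\begin{equation}\label{eq:norm}
\|\mu\|_\MM^p=\inf\left\{\sum_{i=1}^n|b_i|^p\rho^p(x_i,y_i)\colon \mu=\sum_{i=1}^n b_i\big(\delta(x_i)-\delta(y_i)\big)\right\},
\end{equation}
where $n$ is arbitrary and $x_i,y_i\in\MM$. If $0\in\NN\subseteq\MM$, then $L_\jmath$ extends the inclusion of $\PP(\NN)$ into $\PP(\MM)$, and $\|\mu\|_\MM\le\|\mu\|_\NN$ for $\mu\in\PP(\NN)$.

\begin{Definition}
$\A(p,q)$ is the least $C\in[1,\infty]$ such that $\|\mu\|_\NN\le C\|\mu\|_\MM$ for every pointed $q$-metric space $\MM$, every $0\in\NN\subseteq\MM$, and every $\mu\in\PP(\NN)$.
\end{Definition}

Clearly $\A(p,1)\le\A(p,q)\le\A(p,p)$. To bound $\A(p,q)$ from above it suffices to consider finite spaces. Indeed, given $\mu\in\PP(\NN)$ and $\varepsilon>0$, formula \eqref{eq:norm} provides a finite set $\MM_0\subseteq\MM$, containing $0$ and the support of $\mu$, with $\|\mu\|_{\MM_0}\le\|\mu\|_\MM+\varepsilon$. Moreover, $\|\mu\|_\NN\le\|\mu\|_{\NN\cap\MM_0}$.

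\subsection{Trees}
If $x$ is a vertex of a finite rooted tree $T$, we write $T_x$ for the set consisting of $x$ and all its descendants. If $x$ is not the root, $x^-$ denotes its parent. For a family of scalars $a=(a_x)$ and a set $B$ we put $a(B)=\sum_{x\in B}a_x$. When $T$ has vertex set $\MM$ and root $0$, we have
\begin{equation}\label{eq:flow}
\sum_{x\in\MM}a_x\delta(x)=\sum_{x\ne0}a(T_x)\big(\delta(x)-\delta(x^-)\big).
\end{equation}
One of these expansions is always optimal.

\begin{Theorem}[{\cite[Theorem 2.2]{CR}}]\label{thm:CR}
Let $(\MM,\rho)$ be a finite pointed $p$-metric space and $\mu=\sum_{x\in\MM}a_x\delta(x)$. Then
\[
\|\mu\|_\MM^p=\min_T\sum_{x\ne0}|a(T_x)|^p\rho^p(x,x^-),
\]
where $T$ runs over the trees with vertex set $\MM$ and root $0$.
\end{Theorem}

A tree that attains the minimum will be called \textit{optimal} for $\mu$. The sum above is the cost of a network in the sense of Gilbert \cite{Gilbert}. In that language, $\A(p,p)^p$ is the worst factor by which the least cost grows, in an arbitrary metric space, when auxiliary branching points are forbidden.

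A \textit{weighted tree} is a finite tree whose edges have positive lengths. Its path metric is denoted by $D$.

\section{Random retractions of weighted trees}\label{sec:upper}

\noindent To pass from $\|\mu\|_\MM$ to $\|\mu\|_\NN$ we move the vertices of an optimal tree into $\NN$ at random. Random retractions are a standard tool in Lipschitz extension and in graph algorithms (see \cite{LN,EGK}), and the extension operator with values in $L_p(X)$ built in \cite{AA} is of this kind. Working down from the root and using nearest leaves goes back to Gupta \cite{Gupta}. The number $e$ arises as it does in the randomized doubling strategy for online bidding (see \cite{CKNY}). What we need is a version of these ideas that loses nothing in the constant.

For $0<\alpha\le1$ put
\[
\Lambda(\alpha)=\left(\int_0^1\big(1-e^{-t/\alpha}\big)^\alpha\,dt\right)^{-1/\alpha}.
\]
Then $\Lambda(1)=e$. By Jensen's inequality,
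\begin{equation}\label{eq:Lambda}
\log\Lambda(\alpha)\le-\int_0^1\log\big(1-e^{-t/\alpha}\big)\,dt\le-\alpha\int_0^\infty\log(1-e^{-s})\,ds=\frac{\pi^2\alpha}{6}.
\end{equation}

\begin{Lemma}\label{lem:density}
Let $0<\alpha\le1$. There is a non-increasing probability density $g$ on $(0,\infty)$ such that, with the convention $g(\infty)=0$,
\[
\int_0^\infty e^{\alpha s}\big(g(s)-g(s+\ell)\big)\,ds\le\Lambda(\alpha)^\alpha(1-e^{-\ell})^\alpha,\qquad 0<\ell\le\infty.
\]
\end{Lemma}

\begin{proof}
Put $C=\Lambda(\alpha)^\alpha$, $L=1/\alpha$ and $G(s)=(1-e^{-s})^\alpha$. Let $g=0$ on $[L,\infty)$, and for $0<s<L$ let
\[
g(s)=C\alpha\big((1-e^{-s})^{\alpha-1}-G(L)\big)=C\big(G'(s)+\alpha G(s)-\alpha G(L)\big).
\]
The first expression shows that $g$ is nonnegative and non-increasing. The second gives $\int_0^L g=C\alpha\int_0^LG=1$. It also shows that $e^{\alpha s}g(s)$ is the derivative of $Ce^{\alpha s}(G(s)-G(L))$ on $(0,L)$. Therefore
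\[
\int_0^\infty e^{\alpha s}g(s+\ell)\,ds=C\big(G(L)-G(\min\{\ell,L\})\big),\qquad 0\le\ell\le\infty.
\]
The integral in the statement thus equals $C\,G(\min\{\ell,L\})\le C\,G(\ell)$.
\end{proof}

\begin{Proposition}\label{prop:retraction}
Let $\NN$ be a nonempty set of vertices of a weighted tree $T$, and let $0<\alpha\le1$. There is a random map $r$ from the vertices of $T$ to $\NN$ which is the identity on $\NN$ and satisfies
\[
\EE\,D\big(r(u),r(v)\big)^\alpha\le\big(2\Lambda(\alpha)D(u,v)\big)^\alpha
\]
for every edge $uv$ of $T$.
\end{Proposition}

\begin{proof}
Root $T$ at a point of $\NN$. If $T_v\cap\NN=\emptyset$ we will put $r(v)=r(v^-)$, so we may assume that every $T_v$ meets $\NN$. Let $t(v)$ be a point of $T_v\cap\NN$ nearest to $v$, and let $h(v)=D(v,t(v))$. With $g$ as in Lemma~\ref{lem:density}, we construct, from the root down, random points $r(v)\in\NN$ and random variables $S_v$ with density $g$ such that
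\begin{equation}\label{eq:invariant}
D\big(v,r(v)\big)\le\big(2e^{S_v}-1\big)h(v).
\end{equation}
Note that \eqref{eq:invariant} forces $r(v)=v$ for $v\in\NN$. The root is sent to itself and is given any variable with density $g$.

Suppose that $r(u)$ and $S_u$ have been defined and that $v$ is a child of $u$. Put
\[
w=D(u,v),\qquad H=w+h(v),\qquad \ell=\log\frac{H}{h(v)}\in(0,\infty].
\]
Then $h(u)\le H$ and $1-e^{-\ell}=w/H$. Conditionally on the previous choices, we \textit{keep} the edge $uv$ with probability $g(S_u+\ell)/g(S_u)$, and otherwise we \textit{cut} it. The probability of a cut is $\int_0^\ell g$.

\noindent$\bullet$ If the edge is kept, then $\ell<\infty$, and we put $r(v)=r(u)$ and $S_v=S_u+\ell$. Inequality \eqref{eq:invariant} holds because
\[
D\big(v,r(v)\big)\le w+\big(2e^{S_u}-1\big)H=2e^{S_u}H-h(v)=\big(2e^{S_v}-1\big)h(v).
\]

\noindent$\bullet$ If the edge is cut, we put $r(v)=t(v)$ and draw $S_v$ independently, with density proportional to $g\chi_{(0,\ell)}$. Now \eqref{eq:invariant} is clear, and
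\[
D\big(r(u),r(v)\big)\le\big(2e^{S_u}-1\big)H+H=\frac{2we^{S_u}}{1-e^{-\ell}}.
\]

The two cases contribute $g\chi_{(\ell,\infty)}$ and $g\chi_{(0,\ell)}$ to the density of $S_v$, which is therefore $g$. Only the second case contributes to $D(r(u),r(v))$. Hence, by Lemma~\ref{lem:density},
\begin{align*}
\EE\,D\big(r(u),r(v)\big)^\alpha&\le\frac{(2w)^\alpha}{(1-e^{-\ell})^\alpha}\int_0^\infty e^{\alpha s}\big(g(s)-g(s+\ell)\big)\,ds\\
&\le\big(2\Lambda(\alpha)w\big)^\alpha.\qedhere
\end{align*}
\end{proof}

\begin{Theorem}\label{thm:upper}
If $p/q\le\alpha\le1$, then $\A(p,q)\le(2\Lambda(\alpha))^{1/q}$. In particular,
\[
\A(p,q)^q\le2\exp\left(\min\left\{1,\frac{\pi^2p}{6q}\right\}\right).
\]
\end{Theorem}

\begin{proof}
Let $(\MM,\rho)$ be a finite $q$-metric space, let $0\in\NN\subseteq\MM$, and let $\mu=\sum a_x\delta(x)\in\PP(\NN)$. Choose a tree $T$ on $\MM$ that is optimal for $\mu$, and give the edge $xx^-$ the length $\rho^q(x,x^-)$. Then $\rho^q\le D$ on $\MM\times\MM$. Let $r$ be as in Proposition~\ref{prop:retraction}. The linear map $\delta(x)\mapsto\delta(r(x))$ fixes $\mu$, so by \eqref{eq:flow},
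\[
\mu=\sum_{x\ne0}a(T_x)\big(\delta(r(x))-\delta(r(x^-))\big).
\]
This is an expansion in $\PP(\NN)$. Since $p/q\le\alpha$, Jensen's inequality gives
\begin{align*}
\|\mu\|_\NN^p&\le\sum_{x\ne0}|a(T_x)|^p\,\EE\,D\big(r(x),r(x^-)\big)^{p/q}\\
&\le(2\Lambda(\alpha))^{p/q}\sum_{x\ne0}|a(T_x)|^p\rho^p(x,x^-)=(2\Lambda(\alpha))^{p/q}\|\mu\|_\MM^p.
\end{align*}
For the last assertion take $\alpha=1$ and $\alpha=p/q$, and use \eqref{eq:Lambda}.
\end{proof}

\section{Lower estimates over ultrametric spaces}\label{sec:lower}

\noindent The example in \cite[Theorem 6.1]{AACD} is built on a star. We replace the star with trees that have several levels. Complete binary trees also provide the lower bound in \cite{CXKR} for the related problem of removing Steiner points from a tree metric. Here the main task is to bound the cost of \textit{every} tree on the leaves from below.

Put $\theta=p/q$. Fix integers $1=m_0<m_1<\dots<m_n$, each dividing the next, and numbers $0=h_0<h_1<\dots<h_n$. Consider the weighted tree with a single vertex $o$ of level $n$, in which every vertex of level $k\ge1$ has $m_k/m_{k-1}$ children of level $k-1$, at distance $h_k-h_{k-1}$ from it. Let $\MM$ be its vertex set with the $q$-metric $\rho=D^{1/q}$. Let $\NN$ be the set of its $m_n$ vertices of level $0$, one of which is the base point, and put
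\[
\mu=\sum_{x\in\NN}\delta(x).
\]
Expanding $\mu-m_n\delta(o)$ along the edges of this tree gives
\begin{equation}\label{eq:steiner}
\|\mu\|_\MM^p\le m_n^ph_n^\theta+m_n\sum_{k=1}^nm_{k-1}^{p-1}(h_k-h_{k-1})^\theta.
\end{equation}

Say that a pair of points of $\NN$ has \textit{level} $k$ if their first common ancestor has level $k$. For such a pair, $\rho^p$ takes the value $d_k:=(2h_k)^\theta$. The level is an ultrametric on $\NN$, and its closed balls of radius $k$ have $m_k$ points.

\begin{Lemma}\label{lem:potential}
Let $\varphi\colon[1,m_n]\to\Rea$ be a convex function with $\varphi(1)=0$ which is affine, with slope $\sigma_k$, on each interval $[m_{k-1},m_k]$. Suppose that
\begin{equation}\label{eq:potential}
\sigma_km_l\le\varphi(m_l)+d_km_l^p,\qquad 0\le l<k\le n.
\end{equation}
Then $\|\mu\|_\NN^p\ge\varphi(m_n)$.
\end{Lemma}

\begin{proof}
The function $m\mapsto\varphi(m)+d_km^p-\sigma_km$ is concave on each interval $[m_{l-1},m_l]$. So \eqref{eq:potential} yields
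\begin{equation}\label{eq:potential2}
\sigma_km\le\varphi(m)+d_km^p,\qquad 1\le m\le m_{k-1}.
\end{equation}
Let $T$ be a tree on $\NN$ that is optimal for $\mu$. From now on, parents and children refer to $T$. If $k(x)$ is the level of the pair $\{x,x^-\}$, then $\|\mu\|_\NN^p=\sum_{x\ne0}d_{k(x)}|T_x|^p$.

We claim that $k(x)<k(y)$ whenever $y=x^-\ne0$. Otherwise the pair $\{x,y^-\}$ has level at most $k(x)$. Making $x$ a child of $y^-$ then does not increase the summand of $x$, strictly decreases that of $y$, and leaves the others unchanged. This contradicts optimality.

By the claim, $T_x$ lies in the ball of radius $k(x)-1$ about $x$, so $|T_x|\le m_{k(x)-1}$. Fix $y\in\NN$ and list its children $x_1,\dots,x_j$ so that $k(x_1)\le\dots\le k(x_j)$. Put $N_i=1+|T_{x_1}|+\dots+|T_{x_i}|$ and $N_0=1$. The set $\{y\}\cup T_{x_1}\cup\dots\cup T_{x_i}$ lies in the ball of radius $k(x_i)$ about $y$, whence $N_i\le m_{k(x_i)}$. By convexity and \eqref{eq:potential2},
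\[
\varphi(N_i)-\varphi(N_{i-1})\le\sigma_{k(x_i)}|T_{x_i}|\le\varphi(|T_{x_i}|)+d_{k(x_i)}|T_{x_i}|^p.
\]
Summing over $i$ we get
\[
\varphi(|T_y|)\le\sum_{x^-=y}\big(\varphi(|T_x|)+d_{k(x)}|T_x|^p\big).
\]
Now sum over $y\in\NN$. The terms $\varphi(|T_x|)$ with $x\ne0$ cancel, and what remains is $\varphi(m_n)\le\|\mu\|_\NN^p$.
\end{proof}

Two levels are enough to exceed the bound given by stars.

\begin{Proposition}\label{prop:strict}
$\A(p,q)>2^{1/q}$.
\end{Proposition}

\begin{proof}
Choose an integer $b\ge2$ so large that $(2^\theta-1)b^p>1$ and
\[
\sigma_2:=2^\theta(1-b^{-1})+4^\theta b^{p-1}\le4^\theta.
\]
Take $n=2$, $h_1=1$, $h_2=2$, $m_1=b$, and let $m_2$ be a large multiple of $b$. Let $\varphi$ have slopes $\sigma_1=2^\theta$ and $\sigma_2$. It is convex because $2^\theta b^p\ge1$. Condition \eqref{eq:potential} is an equality for $(l,k)=(0,1)$ and $(1,2)$, and for $(0,2)$ it reads $\sigma_2\le4^\theta$. As $m_2\to\infty$ we have $\varphi(m_2)/m_2\to\sigma_2$, while the right-hand side of \eqref{eq:steiner}, divided by $m_2$, tends to $1+b^{p-1}$. Hence
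\[
\A(p,q)^p\ge\frac{\sigma_2}{1+b^{p-1}}=2^\theta\left(1+\frac{(2^\theta-1)b^p-1}{b+b^p}\right)>2^{p/q}.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:binary}
Let $\lambda=2^{1-p}$. Then
\[
\A(p,q)^p\ge\left(\frac{2}{\lambda^{q/p}-1}\right)^{p/q}\min_{i\ge1}\frac{\lambda^i}{i+1},
\]
the minimum being taken over the positive integers. In particular, $\A(p,p)^p\ge2/(2-2^p)$ if $2^p\le4/3$.
\end{Proposition}

\begin{proof}
Put $\tau=\lambda^{1/\theta}$ and $V=2^\theta\min_{i\ge1}\lambda^i/(i+1)$. Take $m_k=2^k$ and $h_k=\tau^k$ for $1\le k\le n$, so that $d_k=2^\theta\lambda^k$. Let $\varphi$ be the piecewise affine function with $\varphi(2^k)=Vk2^k$. Its slopes are $\sigma_k=V(k+1)$, so it is convex. Since $2^{lp}=2^l\lambda^{-l}$, condition \eqref{eq:potential} becomes $V(k-l+1)\le2^\theta\lambda^{k-l}$, which holds by the choice of $V$. Lemma~\ref{lem:potential} and \eqref{eq:steiner} give
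\[
\|\mu\|_\NN^p\ge Vn2^n,\qquad \|\mu\|_\MM^p\le2^n\big(1+\lambda+(n-1)(\tau-1)^\theta\big).
\]
Letting $n\to\infty$ we obtain $\A(p,q)^p\ge V(\tau-1)^{-\theta}$, as required.

If $2^p\le4/3$, then $\lambda\ge3/2$ and the minimum is attained at $i=1$. For $q=p$ the bound is then $\lambda/(\lambda-1)=2/(2-2^p)$.
\end{proof}

We can now prove the first of our two main results.

\begin{Theorem}\label{thm:main}
For all $0<p<1$ and $p\le q\le1$,
\[
2^{1/q}<\A(p,q)\le(2e)^{1/q}.
\]
Moreover:
\begin{enumerate}
\item[(a)] for each fixed $q\in(0,1]$, $\A(p,q)\to2^{1/q}$ as $p\to0^+$;
\item[(b)] $\A(p,q)\to2e$ as $p\to1^-$, uniformly in $q\in[p,1]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The inequalities and (a) follow from Proposition~\ref{prop:strict} and Theorem~\ref{thm:upper}. Since $\A(p,1)\le\A(p,q)\le(2e)^{1/p}$, to prove (b) it suffices to bound $\A(p,1)$ from below. The inequality $e^x\ge ex$ gives $\lambda^{i+1}\ge e(i+1)\log\lambda$. So, by Proposition~\ref{prop:binary},
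\[
\A(p,1)^p\ge\frac{2^pe}{\lambda}\cdot\frac{\log\lambda}{(\lambda^{1/p}-1)^p}.
\]
As $p\to1^-$ we have $\lambda\to1$ and $(\lambda^{1/p}-1)/\log\lambda\to1$. Also $(\log\lambda)^{1-p}\to1$, because $\log\lambda=(1-p)\log2$. Hence the right-hand side tends to $2e$.
\end{proof}

\begin{Remark}
It follows that the constant $2\Lambda(1)=2e$ in Proposition~\ref{prop:retraction} is optimal. By the proof of Theorem~\ref{thm:upper}, any smaller constant would bound $\A(p,1)$ for all $p<1$.
\end{Remark}

\section{The exact constant for $p$-metric spaces}\label{sec:exact}

\noindent The retractions of Sect.~\ref{sec:upper} do not depend on the coefficients of $\mu$. We now make use of the coefficients, and show that the binary trees of Proposition~\ref{prop:binary} are extremal on an interval of exponents. The idea is to collect the mass of each subtree at a single point of $\NN$, and to decide at random which of two collecting points survives when two subtrees are joined. A random choice of this type was used for trees with unit capacities by Goranci and R\"acke \cite{GR}. We need two elementary lemmas to balance that choice.

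Fix $\kappa\ge5/3$, and define $s\in(0,1)$ by $2^{1-s}=1+1/\kappa$. For $0\le\xi\le1$ put
\[
\gamma_1(\xi)=\begin{cases}\dfrac{(2-\xi)(\kappa+\xi)}{2\kappa}&\text{if }\kappa\ge2,\\[3mm] 1-\dfrac{\kappa-1}{2\kappa}\,\xi^2&\text{if }\kappa\le2,\end{cases}
\qquad\gamma_2(\xi)=\gamma_1(\xi)-1+\xi.
\]
The two expressions agree when $\kappa=2$. We have $0<\gamma_2\le\gamma_1$ on $(0,1]$. The ratio $\gamma_2/\gamma_1$ is continuous, and equals $0$ at $\xi=0$ and $1$ at $\xi=1$.

\begin{Lemma}\label{lem:curve}
$\gamma_1(\xi)^{1/s}+\gamma_2(\xi)^{1/s}\le1$ for all $\xi\in[0,1]$.
\end{Lemma}

\begin{proof}
\noindent$\bullet$ {\sc Case 1:} $\kappa\ge2$. In terms of $z=1-\xi$,
\[
\gamma_1=\frac{(1+z)(\kappa+1-z)}{2\kappa},\qquad\gamma_2=\frac{(1-z)(\kappa+1+z)}{2\kappa}.
\]
Let $f(z)=\gamma_1^{1/s}+\gamma_2^{1/s}$ and $\beta=1/s-1>0$. Then $f(0)=f(1)=1$. For $0<z<1$, the derivative $f'(z)$ is a positive multiple of $(\kappa-2z)\gamma_1^\beta-(\kappa+2z)\gamma_2^\beta$. So it has the sign of
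\[
\beta\log\frac{\gamma_1}{\gamma_2}-\log\frac{\kappa+2z}{\kappa-2z}=2\sum_{n\text{ odd}}\left(\beta-\frac{\beta}{(\kappa+1)^n}-\Big(\frac2\kappa\Big)^n\right)\frac{z^n}{n}.
\]
The factor in parentheses increases with $n$. If it is never positive, then $f'\le0$. If it is first positive at $n_0$, then the series divided by $z^{n_0}$ is a non-decreasing function of $z$. In either case $f'$ never passes from positive to negative values, so $f\le\max\{f(0),f(1)\}=1$.

\noindent$\bullet$ {\sc Case 2:} $\kappa\le2$. Now $s\le s_*:=\log_2(4/3)$ and $\gamma_1(\xi)=1-(1-2^{-s})\xi^2$. As $t$ runs over $[1/2,1]$, the number $\xi=1-t^s+(1-t)^s$ runs over $[0,1]$. For this $\xi$ we have $\gamma_1-t^s=\gamma_2-(1-t)^s$. Thus the inequality to be proved is equivalent to $\gamma_1\le t^s$, that is, to
\begin{equation}\label{eq:transfer}
\frac{1-t^s}{1-2^{-s}}\le\big(1-t^s+(1-t)^s\big)^2,\qquad\frac12\le t\le1.
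\end{equation}
By Case 1 with $\kappa=2$, \eqref{eq:transfer} holds for $s=s_*$. So it suffices to check, for $1/2\le t<1$, that the left-hand side is non-decreasing in $s$ and the right-hand side is non-increasing in $s$.

The left-hand side is the slope of the chord over $[2^{-s},1]$ of the concave function $x\mapsto x^{\log_2(1/t)}$. This gives the first assertion. For the second, since $x\mapsto\log(1/x)/(1-x)$ decreases on $(0,1)$,
\[
\frac{\log(1/(1-t))}{\log(1/t)}\ge\frac{t}{1-t}\ge\left(\frac{t}{1-t}\right)^s.
\]
This says that the derivative of $t^s-(1-t)^s$ with respect to $s$ is nonnegative.
\end{proof}

We will use the majorization inequality of Hardy, Littlewood and P\'olya \cite{HLP} in the following form. Let $Y$ and $Q$ be bounded non-decreasing functions from $[0,1]$ to $[0,\infty)$. If $\int_0^tY\le\int_0^tQ$ for all $t$, with equality at $t=1$, then $\int_0^1F(Y)\le\int_0^1F(Q)$ for every continuous concave function $F$ on $[0,\infty)$.

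\begin{Lemma}\label{lem:split}
There is a bounded measurable function $Q\colon[0,1]\to[0,\infty)$ with $\int_0^1Q=\kappa$ that has the following property. For each $\xi\in(0,1]$ there is a partition of $[0,1]$ into intervals $E_1$, $E_2$ such that the functions
\[
Y_1=\frac{Q+\xi}{\gamma_1(\xi)}\,\chi_{E_1},\qquad Y_2=\frac{Q+2-\xi}{\gamma_2(\xi)}\,\chi_{E_2}
\]
satisfy $\int_0^1F(Y_i)\le\int_0^1F(Q)$ for $i=1,2$ and every continuous concave function $F$ on $[0,\infty)$.
\end{Lemma}

\begin{proof}
If $\kappa\ge2$, let $Q$ be the constant $\kappa$ and let $E_2$ have length $\xi/2$. Then $\int_0^1Y_1=\int_0^1Y_2=\kappa$, and Jensen's inequality applies.

Suppose that $5/3\le\kappa<2$. Put $R=2/(\kappa-1)\in(2,3]$ and $t_0=1-\sqrt{\kappa^2-\kappa-1}$. Since $4(\kappa^2-\kappa-1)-(\kappa-1)^2=(3\kappa-5)(\kappa+1)\ge0$, we have
\[
0<t_0\le1-\frac1R\le\frac23,\qquad\text{and so}\qquad t_0^2\le\frac49<\frac{\kappa(\kappa-1)}2=\frac\kappa R.
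\]
Let $Q(t)=Rt$ for $t\le t_0$ and $Q(t)=R$ for $t>t_0$. Then
\[
\int_0^1Q=\frac R2\big(1+(1-t_0)^2\big)=\kappa.
\]
Given $\xi$, put $\omega=\xi/R$, $E_1=[0,1-\omega]$ and $E_2=(1-\omega,1]$. Note that $E_2\subseteq(t_0,1]$, so $Q=R$ on $E_2$. Since $\kappa\gamma_1=\kappa-\omega\xi$ and $\kappa\gamma_2=\kappa\xi-\omega\xi$,
\[
\int_0^1Y_1=\frac{\kappa-\omega R+(1-\omega)\xi}{\gamma_1}=\kappa,\qquad\int_0^1Y_2=\frac{\omega(R+2-\xi)}{\gamma_2}=\kappa.
\]
Let $Y_i^*$ be the non-decreasing rearrangement of $Y_i$. It remains to prove that
\begin{equation}\label{eq:major}
\int_0^tY_i^*\le\int_0^tQ,\qquad0\le t\le1.
\end{equation}
On $[t_0,1]$ the left-hand side is convex and the right-hand side is affine, and they agree at $t=1$. So we need only consider $t\le t_0$. There $Y_2^*$ vanishes. The function $Y_1^*$ vanishes on $[0,\omega)$, and for $\omega<t\le t_0$,
\[
Y_1^*(t)=\frac{Q(t-\omega)+\xi}{\gamma_1}=\frac{Rt}{\gamma_1}.
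\]
For such $t$, \eqref{eq:major} reads $t^2-\omega^2\le\gamma_1t^2$. As $1-\gamma_1=\omega^2R/\kappa$, this is the inequality $t^2\le\kappa/R$, which we have already checked.
\end{proof}

\begin{Theorem}\label{thm:exact}
For every $0<p<1$,
\[
\A(p,p)^p\le\max\left\{\frac83,\ \frac{2}{2-2^p}\right\}.
\]
If $5/4\le2^p\le4/3$, then $\A(p,p)=\big(2/(2-2^p)\big)^{1/p}$.
\end{Theorem}

\begin{proof}
The maximum equals $2/(2-2^p)$ when $2^p\ge5/4$, so the second assertion follows from the first and Proposition~\ref{prop:binary}. Denote the maximum by $K$, and use the preceding lemmas with $\kappa=K-1$. Then $K=2/(2-2^s)$, so $s\ge p$. By Lemma~\ref{lem:curve},
\begin{equation}\label{eq:curvep}
\gamma_1^{1/p}+\gamma_2^{1/p}\le1.
\end{equation}
Put $X=1+Q$, so that $\int_0^1X=K$.

Let $(\MM,\rho)$ be a finite $p$-metric space, let $d=\rho^p$, and let $0\in\NN\subseteq\MM$. We regard each $a\in\Rea^\NN$ as a function on $\MM$ that vanishes off $\NN$. For $a\in\Rea^\NN$, $v\in\MM$ and $t\ge0$, define
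\begin{align*}
\Phi_{a,v}(t)&=\min_{y\in\NN}\left\{\Big\|\sum_{x\in\NN}a_x\big(\delta(x)-\delta(y)\big)\Big\|_\NN^p+t\,d(y,v)\right\},\\
\Psi(a,v)&=\int_0^1\Phi_{a,v}\big(|a(\NN)|^pX\big).
\end{align*}
The function $\Phi_{a,v}$ is continuous, concave and non-decreasing. We claim that:
\begin{enumerate}
\item[(i)] $\Psi(a,v)=0$ if $a$ vanishes off $\{v\}$;
\item[(ii)] $\Psi(a,u)\le\Psi(a,v)+K|a(\NN)|^pd(u,v)$;
\item[(iii)] $\Psi(a+b,v)\le\Psi(a,v)+\Psi(b,v)$.
\end{enumerate}
In (i), either $a=0$, or $v\in\NN$ and we take $y=v$. Property (ii) follows from $\Phi_{a,u}(t)\le\Phi_{a,v}(t)+t\,d(u,v)$.

To prove (iii), put $c_1=|a(\NN)|^p$ and $c_2=|b(\NN)|^p$, and assume that $c_1\ge c_2$. For $y,y'\in\NN$ we have
\[
\sum_xb_x\big(\delta(x)-\delta(y)\big)=\sum_xb_x\big(\delta(x)-\delta(y')\big)+b(\NN)\big(\delta(y')-\delta(y)\big).
\]
The $p$-th power of the norm of the last term is at most $c_2d(y,v)+c_2d(y',v)$. Minimizing over $y$ and $y'$, and then exchanging the roles of $a$ and $b$, we obtain
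\begin{equation}\label{eq:merge}
\Phi_{a+b,v}(t)\le\min\big\{\Phi_{a,v}(t+c_2)+\Phi_{b,v}(c_2),\ \Phi_{a,v}(c_1)+\Phi_{b,v}(t+c_1)\big\}.
\end{equation}
If $c_2=0$, the first bound with $t=c_1X$ gives (iii). Otherwise there are $\xi\in(0,1]$ and $c>0$ with $c_i=c\,\gamma_i(\xi)$ for $i=1,2$. By \eqref{eq:curvep},
\[
|(a+b)(\NN)|^p\le\big(c_1^{1/p}+c_2^{1/p}\big)^p\le c.
\]
Let $E_i$ and $Y_i$ be as in Lemma~\ref{lem:split}. Since $\gamma_1-\gamma_2=1-\xi$,
\[
\big(c_1(1+Y_1),\,c_2(1+Y_2)\big)=\begin{cases}(cX+c_2,\ c_2)&\text{on }E_1,\\ (c_1,\ cX+c_1)&\text{on }E_2.\end{cases}
\]
Hence, by \eqref{eq:merge} and Lemma~\ref{lem:split},
\begin{align*}
\Psi(a+b,v)&\le\int_0^1\Phi_{a+b,v}(cX)\\
&\le\int_0^1\Phi_{a,v}\big(c_1(1+Y_1)\big)+\int_0^1\Phi_{b,v}\big(c_2(1+Y_2)\big)\\
&\le\int_0^1\Phi_{a,v}(c_1X)+\int_0^1\Phi_{b,v}(c_2X).
\end{align*}
This proves (iii).

Finally, let $\mu=\sum_{x\in\NN}a_x\delta(x)$. As $\delta(0)=0$, we may choose $a_0$ so that $a(\NN)=0$. Then $\Psi(a,0)=\Phi_{a,0}(0)=\|\mu\|_\NN^p$. Let $T$ be a tree on $\MM$ that is optimal for $\mu$. By (i), (ii) and (iii), for every $v\in\MM$,
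\[
\Psi(a\chi_{T_v},v)\le\sum_{x^-=v}\big(\Psi(a\chi_{T_x},x)+K|a(T_x)|^pd(x,v)\big).
\]
Summing over $v$ and cancelling, we conclude that
\[
\|\mu\|_\NN^p=\Psi(a,0)\le K\sum_{x\ne0}|a(T_x)|^pd(x,x^-)=K\|\mu\|_\MM^p.\qedhere
\]
\end{proof}

The formula $\A(p,p)^p=2/(2-2^p)$ cannot hold for $p$ close to $1$, by Theorem~\ref{thm:main}. One might still expect it for all $p\le\log_2(4/3)$, in which case $\A(p,p)^p$ would tend to $2$ as $p\to0$. Vectors with very unequal coefficients show that this is false.

\begin{Proposition}\label{prop:small}
$\liminf_{p\to0^+}\A(p,p)^p\ge67/33>2$.
\end{Proposition}

\begin{proof}
Join a vertex $o$ to the base point $0$ by an edge of length $4$, and attach $n$ identical branches to $o$. Each branch has vertices $u,v,x,y,z$, edges $ou$ and $uv$ of length $1$, edges $uy$ and $vx$ of length $3$, and an edge $vz$ of length $2$. Let $\MM$ be the vertex set with $\rho=D^{1/p}$, and let $\NN$ consist of $0$ and the vertices $x,y,z$ of all the branches. Let $\mu$ have coefficients $4^{1/p}$, $3^{1/p}$, $2^{1/p}$ at the points $x$, $y$, $z$ of each branch. Put $S=(4^{1/p}+3^{1/p}+2^{1/p})^p$. Expanding $\mu$ along this tree gives
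\[
\|\mu\|_\MM^p\le4n^pS+n(2S+25).
\]

Now let $T$ be any tree on $\NN$ with root $0$, and fix a branch. We have $D(x,z)=5$, $D(y,z)=6$ and $D(x,y)=7$. The distances from $x$, $y$, $z$ to the points of $\NN$ outside the branch are at least $9$, $8$, $8$, respectively. In the sum of Theorem~\ref{thm:CR}, the factor $|a(T_w)|^p$ is at least $4$ if $x\in T_w$, at least $3$ if $y\in T_w$, and at least $2$ if $z\in T_w$. We bound the sum of the three terms that correspond to $x$, $y$, $z$ from below.
\begin{itemize}
\item If $x^-$ is outside the branch, it is at least $36+18+15=69$ when $y^-=z$, and at least $36+21+10=67$ otherwise.
\item If $x^-=z$ and $z^-$ is outside the branch, it is at least $4(5+8)+18=70$.
\item If $x^-=y$ and $y^-$ is outside the branch, it is at least $4(7+8)+10=70$.
\item Otherwise, the path from $x$ to $0$ visits both $y$ and $z$, and it is at least $4(5+6+8)=76$.
\end{itemize}
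Thus $\|\mu\|_\NN^p\ge67n$. Letting $n\to\infty$ we get $\A(p,p)^p\ge67/(2S+25)$, and $S\to4$ as $p\to0^+$.
\end{proof}

Outside the interval of Theorem~\ref{thm:exact} our estimates leave a gap. For example, at $p=1/2$, Proposition~\ref{prop:binary} and Theorem~\ref{thm:exact} give
\[
3.21<\tfrac43(1+\sqrt2)\le\A(1/2,1/2)^{1/2}\le2+\sqrt2<3.42.
\]

\begin{Question}
What is $\A(p,q)$ for the remaining pairs $(p,q)$? In particular, does $\A(p,p)^p$ converge as $p\to0^+$? Its limit points lie in $[67/33,\,8/3]$.
\end{Question}

\end{document}
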